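\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\cE}{{\cal E}}
\title{{\bf Deterministic Graph Exploration with Advice:\\ Short Proofs and a Correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deterministic agent must visit every node of an anonymous port-numbered $n$-node graph and halt. It receives a string of advice, either from an {\em instance oracle}, which sees the graph and the starting node, or from a {\em map oracle}, which sees only the graph. We revisit the principal bounds of Gorain and Pelc for this problem.

Their two tight bounds on the size of advice get short proofs at full strength. Polynomial time requires $\log\log\log n-\Theta(1)$ bits. With $s$ bits from an instance oracle, time $\Omega(n^2/2^{3s/n})$ is necessary, so linear time requires $\Theta(n\log n)$ bits. The second proof is a single counting step. It also applies to hamiltonian graphs, where it raises the time bound for $o(n\log n)$ bits from $n+n^{\epsilon}$, $\epsilon<1$, to $n^{2-o(1)}$.

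Their third bound says that a map oracle forces time $\Omega(n^2)$, whatever the size of advice. We cannot reprove it, because it is false: we show that a map allows exploration of every graph in time $O(n^{13/7}\log^{3/2}n)$. The two oracles are nevertheless separated. A one-paragraph argument shows that a map oracle forces time $\Omega(n^{3/2})$, even on hamiltonian graphs.

{\bf Keywords:} graph exploration, mobile agent, advice, anonymous graph, lower bound
\end{abstract}

\section{Introduction}

An agent that searches a network without node identifiers cannot recognize the places it has already seen. The time it needs, and even its ability to halt, depend on what it is told in advance.

We work in the model of Gorain and Pelc \cite{GP}. A {\em graph} is simple, undirected and connected, and has $n$ nodes without labels. The edges at a node $u$ of degree $d_u$ carry the local port numbers $0,\dots,d_u-1$. The agent sees the degree of its current node and moves by choosing a port. After each move it learns the port by which it arrived. It {\em explores} the graph if it visits all nodes and halts, and the {\em time} is the number of its moves. Memory and local computation are free.

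The algorithm is deterministic, and its input is a binary string called {\em advice}. The {\em size} of the advice is its length. An {\em instance oracle} chooses the string as a function of the port-numbered graph and the starting node. A {\em map oracle} chooses it as a function of the port-numbered graph alone. Logarithms written $\log$ are binary. The question of \cite{GP} is the following.
\begin{quotation}
\noindent How does the best possible exploration time depend on the number of bits of advice and on the oracle that supplies them?
\end{quotation}

\subsection{Our results}

The answer in \cite{GP} has three principal parts. Our statement numbers for that paper refer to its arXiv version, which is the one we examined.

The first part is the threshold $\log\log\log n-\Theta(1)$ for polynomial time \cite[Theorem 2.1]{GP}. We prove it in full as Theorem \ref{th:poly}. The ideas are those of \cite{GP}, but a single sequence of sizes, used for both bounds, removes almost all of the calculation.

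The second part concerns the instance oracle: advice of size $o(n\phi(n))$ forces time $\Omega(n^2/2^{\phi(n)})$ \cite[Theorem 3.3]{GP}. We derive this bound, for every $\phi$, from an explicit inequality (Theorem \ref{th:instance}). The proof observes that, in a suitable family, a graph is determined by its advice and by the moments at which the agent finds certain hidden nodes. There is no need to extract a large subfamily with common advice and analyze it coordinate by coordinate. Our graphs are hamiltonian, so the same proof replaces the separate argument for \cite[Theorem 4.2]{GP} and gives a much stronger bound.

The third part is the claim that a map oracle forces time $\Omega(n^2)$ regardless of the size of advice \cite[Theorems 3.1 and 4.1]{GP}. {\em This claim is false}, and no other choice of graphs can repair it: Theorem \ref{th:upper} gives an $o(n^2)$-time algorithm for all graphs. We prove the weaker bound $\Omega(n^{3/2})$ instead (Theorem \ref{th:map}). It suffices for the conclusion that no amount of advice from a map oracle can match the linear time available with an instance oracle.

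One further statement of \cite{GP} remains unsettled here. It says that quadratic time requires more than $n^\delta$ bits from a map oracle, for every $\delta<1/3$ \cite[Corollary 3.1]{GP}. Its proof uses the same faulty step, and we neither prove nor refute it.

The three lower-bound proofs are independent of each other and of Theorem \ref{th:upper}. The only longer proof in this paper is that of Theorem \ref{th:upper}, which is needed solely for the correction.

\subsection{Related work}

The closest work is \cite{GP}, which also surveys exploration and algorithms with advice. We know of no later simplification or correction of its proofs. Polynomial exploration with a known bound on $n$ goes back to Aleliunas et al.\ \cite{AKLLR}; see also Reingold \cite{Re}. Pattanayak \cite{Pa} recently showed that, when only $n$ is known, the optimal time is of order $n^4$ up to a logarithmic factor.

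Our constructions borrow from several sources. Hiding nodes inside the edges of a dense graph, and counting the possible placements, was used by Fraigniaud, Ilcinkas and Pelc \cite{FIP} to bound advice for the wakeup problem. Crossing pairs of edges between copies of a graph is the device of Borodin, Ruzzo and Tompa \cite{BRT}. The graph in Theorem \ref{th:map} adapts Rystsov's slowly synchronizing automaton \cite{Ry}, in which a letter exchanges two neighboring states of a path.

The upper bound uses the minimum-degree edge weights of Abdullah, Cooper and Draief \cite{ACD}, also studied by David and Feige \cite{DF}, together with standard electrical estimates and the union bound of \cite{AKLLR}. Its main tool is the Carne--Varopoulos inequality \cite{Ca,Va}. Using this inequality to bound the distance traveled by a random walk is standard; see Amir and Vir\'ag \cite{AV} for walks on groups acting on graphs. We apply it to all possible positions of the agent at once.

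\section{Exploration in polynomial time}

The upper bound relies, as in \cite{GP}, on a classical result.

\begin{proposition}[\cite{AKLLR,Re}]\label{pr:uts}
There is an algorithm that, given an integer $N$, explores every graph with at most $N$ nodes, from every starting node, in time polynomial in $N$.
\end{proposition}

A ring is {\em oriented} if port 0 leads clockwise at every node.

\begin{theorem}\label{th:poly}
1. For every constant $c$, exploration in polynomial time is possible with a map oracle whose advice has size at most $\log\log\log n-c$ for all large $n$.\\
2. If $\phi(n)\to\infty$, it is impossible with advice of size at most $\log\log\log n-\phi(n)$, even with an instance oracle and on oriented rings.
\end{theorem}

\begin{proof}
1. Fix an integer $a\ge2$ with $\log\log a\ge c+2$. The advice is the least $j\ge0$ such that $N=2^{a^j}\ge n$. Then $N\le n^a$, so Proposition \ref{pr:uts} gives polynomial time. For large $n$ we have $j\le 2\log\log n/\log a$, so $j$ has at most $\log\log\log n-c$ binary digits.

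2. Suppose that the time is at most $n^a$ for an integer $a\ge1$. Consider the oriented rings of sizes $n_j=2^{(a+1)^j}$, $j\ge1$, each with a fixed starting node. They all look alike to the agent, so its number of moves depends only on the advice. In ring $j$ this number lies in $[n_j-1,n_j^a]$. These intervals are disjoint, so the rings receive distinct strings. Hence, for every $s$, some ring $j\le2^s$ receives a string of length at least
\[
s\ \ge\ \log j\ =\ \log\log\log n_j-\log\log(a+1).
\]
As $s$ grows we obtain infinitely many such rings, which contradicts $\phi(n)\to\infty$.
\end{proof}

\section{Fast exploration}

We start with the elementary algorithms of \cite{GP}, in the form that we need.

\begin{proposition}\label{pr:tour}
1. With $O(n\log n)$ bits from an instance oracle, exploration takes time $O(n)$.\\
2. An agent that has the map, and knows a set of $k$ nodes containing its position, can explore the graph in time at most $4kn$.
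\end{proposition}

\begin{proof}
A tour of a spanning tree from a given node is described by $2n-2$ port numbers, which proves part 1. For part 2, the agent tries the tour of each of the $k$ candidates. It ends a trial early if a port is missing, and retraces its moves after each trial. The trial of its true position visits all nodes.
\end{proof}

\subsection{Map oracle}

Our lower bound uses the following graph $F_k$, for $k\ge3$. Take $k$ copies of $K_{k,k}$, called {\em layers}. Layer $i\in\{1,\dots,k\}$ has nodes $a_{i,j}$ and $b_{i,j}$, $j\in\mathbb Z_k$, and the edge $a_{i,j}b_{i,j+c}$ has port number $c$ at both ends. For $i=1,\dots,k-1$, replace the edges
\[
a_{i,0}b_{i,i},\quad a_{i+1,0}b_{i+1,i}
\qquad\mbox{by}\qquad
a_{i,0}b_{i+1,i},\quad a_{i+1,0}b_{i,i},
\]
keeping port number $i$ at all four ends. Each layer loses at most two edges and stays connected. Thus $F_k$ is a simple connected $k$-regular graph with $n=2k^2$ nodes.

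\begin{theorem}\label{th:map}
With any advice from a map oracle, exploration of $F_k$ takes time at least $n(k-1)/4=\Omega(n^{3/2})$.
\end{theorem}

\begin{proof}
The agent always sees degree $k$ and always arrives by the port number that it took. So it follows the same sequence of $T$ ports from every starting node. Run $n$ copies of the agent simultaneously, one from each node. The edges with a given port number form a perfect matching, so there is always exactly one copy at each node. At most two edges of this matching join different layers, so at most four copies change layer in a step. Every copy visits all $k$ layers and hence changes layer at least $k-1$ times. Therefore $4T\ge n(k-1)$.
\end{proof}

If parallel edges were allowed, a layer could consist of two nodes joined by $k$ edges. Then $n=2k$, and the same proof would give $\Omega(n^2)$. For simple graphs, which are the subject of \cite{GP}, the quadratic bound fails.

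The failure can already be seen on the graph $\widehat G$ of \cite[Theorem 3.1]{GP}. It has $n=2m^2+m$ nodes, and the bound is asserted for a starting node on a cycle of length $m$. For large $m$ the nodes of this cycle are recognizable by their degree, so Proposition \ref{pr:tour} explores $\widehat G$ from them in time $O(mn)=O(n^{3/2})$. The error is in the order of quantifiers. In \cite{BRT} the crossed edges are chosen after the sequence of ports is known, whereas $\widehat G$ must be fixed before the oracle chooses its advice.

In the rest of this subsection we show that every graph can be explored in subquadratic time. The idea is that a random sequence of about $n^2$ steps spreads the agent over the graph, while a sequence of only about $n^{3/2}$ steps has the same effect on all $n$ starting nodes. The second fact comes from the following inequality.

\begin{proposition}[Carne, Varopoulos \cite{Ca,Va}; see {\cite[Theorem 13.4]{LP}}]\label{pr:cv}
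Let $Q$ be a symmetric stochastic matrix on a finite set. Let $D(X,Y)$ be the least number of transitions of positive probability leading from $X$ to $Y$. Then $Q^t(X,Y)\le2\exp(-D(X,Y)^2/2t)$ for all $t\ge1$.
\end{proposition}

Fix a graph with node set $V$, where $n=|V|$ is large, and put
\[
r=n^{1/7},\qquad t=\lceil64rn^2\ln n\rceil,\qquad L=\big\lceil2\sqrt{tn\ln(4n)}\,\big\rceil=O(\sqrt r\,n^{3/2}\log n).
\]
An {\em arc} is an edge with a direction. The {\em type} of an arc $(u,v)$ is $(d_u,p,q,d_v)$, where $p$ and $q$ are its ports at $u$ and $v$. The agent observes the type of each arc that it traverses. A type is {\em rare} if fewer than $n/r$ arcs have it, and {\em common} otherwise. An arc and its reverse are both rare or both common, so these terms apply to edges. Let $U$ be the set of endpoints of rare edges. Crossing a rare edge almost locates the agent, so our goal is to reach $U$ if it is nonempty, and to visit every node otherwise.

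{\bf Instructions.} A {\em configuration} is a triple $(u,\beta,\lambda)\in V\times\{0,1\}^2$. Here $u$ is the position of the agent and $\beta$ is a bit in its memory. The bit $\lambda$ is used only in the analysis, to certify a visit to $U$. We use two kinds of involutions of the set of configurations.
\begin{itemize}
\item For $\alpha,\alpha'\in\{0,1\}$, the map $\rho_{\alpha,\alpha'}$ adds $\alpha$ to $\beta$ and, if $u\in U$, adds $\alpha'$ to $\lambda$, modulo 2.
\item For a common type $\tau$, the map $\sigma_\tau$ exchanges $(u,0,\lambda)$ with $(v,1,\lambda)$ for all arcs $(u,v)$ of type $\tau$, and fixes the other configurations. It is well defined because arcs of one type have distinct tails and distinct heads.
\end{itemize}
The agent can perform $\sigma_\tau$, for $\tau=(d,p,q,d')$, in at most two moves. If $\beta=0$ and its degree is $d$, it takes port $p$. It then flips $\beta$ if the arc has type $\tau$, and goes back otherwise. If $\beta=1$, it does the same with the reversed type.

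An {\em instruction} is a product $\rho\sigma\rho'$, where $\rho,\rho'$ are of the first kind and $\sigma$ is of the second kind or the identity. Its inverse is the instruction $\rho'\sigma\rho$. A {\em word} is a sequence of instructions. To run a word {\em from $x$} is to apply it to $(x,0,0)$. The run {\em visits} the nodes occupied initially and after each instruction.

A {\em random word} consists of independent instructions, whose three factors are chosen independently. The factors $\rho,\rho'$ are uniform. We take $\sigma=\sigma_\tau$ with probability $1/(4r\min(d,d'))$ for each common type $\tau=(d,p,q,d')$, and the identity otherwise. A common type has at least $n/r$ arcs, so the probabilities of the maps $\sigma_\tau$ sum to at most
\[
\frac rn\sum_{\mbox{\scriptsize arcs }(u,v)}\frac1{4r}\Big(\frac1{d_u}+\frac1{d_v}\Big)=\frac12 .
\]

\begin{lemma}\label{le:short}
With probability at least $1-\frac1{4n}$, a random word of length $t$ has a {\em shortcut}: a word of length at most $L$ that ends in the same configuration from every $x\in V$.
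\end{lemma}

\begin{proof}
Apply the random word to all $n$ configurations $(x,0,0)$ at once. This is a Markov chain on $(4n)^n$ tuples. It is symmetric, because an instruction and its inverse are equally likely. By Proposition \ref{pr:cv}, it ends at distance more than $L$ from its initial tuple with probability at most $(4n)^n\cdot2e^{-L^2/2t}\le2(4n)^{-n}\le\frac1{4n}$.
\end{proof}

Each random instruction begins by making $\beta$ uniform. Hence the position of a single agent is a Markov chain on $V$. Its matrix $P$ satisfies
\[
P(u,v)=\frac1{4r\min(d_u,d_v)}\quad\mbox{for every common edge }uv,\qquad P(u,u)\ge\frac12,
\]
and its other entries are zero. So $P$ is symmetric, with eigenvalues in $[0,1]$. For $f:V\to\mathbb R$ put
\[
\cE(f)=\langle f,(I-P)f\rangle=\sum_{\mbox{\scriptsize edges }uv}P(u,v)\,(f(u)-f(v))^2 .
\]
The next lemma is where we need the graph to be simple.

\begin{lemma}\label{le:energy}
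Let $Z\supseteq U$ be a nonempty set of nodes, let $m=n-|Z|$, and let $x\notin Z$. If $|f(x)-f(z)|\ge\delta\ge0$ for all $z\in Z$, then $\cE(f)\ge\delta^2/(16rm)$.
\end{lemma}

\begin{proof}
All edges with an endpoint outside $Z$ are common. Take a shortest path $x=u_0,\dots,u_j$ from $x$ to $Z$, and put $\Delta_i=|f(u_i)-f(u_{i+1})|$. Let $u_{j-1}$ have $k\ge1$ neighbors in $Z$, and choose $u_j$ among them to minimize $\Delta_{j-1}$. The degree of $u_{j-1}$ is at most $k+m-1\le km$, so its $k$ edges to $Z$ contribute at least $\Delta_{j-1}^2/(4rm)$ to $\cE(f)$.

For $i\le j-2$, the edge $u_iu_{i+1}$ contributes at least $\Delta_i^2/(4rd_{u_i})$. Since the path is shortest, the nodes $u_0,\dots,u_{j-2}$ have no neighbors in $Z$, and no node is adjacent to more than three of them. Their degrees therefore sum to at most $3m$. The Cauchy--Schwarz inequality gives $\delta^2\le(\sum_i\Delta_i)^2\le(4r\cdot3m+4rm)\,\cE(f)$.
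\end{proof}

For a nonempty set $Z$, let $h_j(y)$ be the probability that the chain $P$ started at $y$ visits $Z$ within $j$ steps, and let $H_j=\sum_yh_j(y)$.

\begin{lemma}\label{le:walk}
1. If $U\ne\emptyset$ and $Z=U$, then $h_t(x)>\frac12$ for all $x$.\\
2. If $U=\emptyset$ and $Z=\{v\}$, then $H_L\ge\frac18\sqrt{L/r}$.\\
3. If $U=\emptyset$, then $P^t(x,y)\ge\frac1{2n}$ for all $x,y$.
\end{lemma}

\begin{proof}
The function $g=(I-P)h_j$ sums to zero. Outside $Z$ it equals $h_j-h_{j+1}\le0$, and on $Z$ we have $h_j=h_{j+1}=1$. Thus
\begin{equation}\label{eq:growth}
\cE(h_j)=\sum_yh_j(y)g(y)\ \le\ \sum_{y\in Z}g(y)=-\sum_{y\notin Z}g(y)=H_{j+1}-H_j .
\end{equation}

1. If $h_t(x)\le\frac12$, then $h_j(x)\le\frac12$ for all $j\le t$, and Lemma \ref{le:energy} gives $\cE(h_j)\ge1/(64rn)$. By (\ref{eq:growth}), $H_t>t/(64rn)\ge n$, which is impossible.

2. Since $\frac18\sqrt{L/r}\le n/2$, we may assume that $H_L<n/2$. For $j<L$, the set $\{y:h_j(y)\le\frac12\}$ is then nonempty, and its complement contains $v$ and has at most $2H_j$ nodes. Lemma \ref{le:energy}, applied to this set, gives $\cE(h_j)\ge1/(128rH_j)$. By (\ref{eq:growth}), $H_{j+1}^2-H_j^2\ge2H_j\,\cE(h_j)\ge1/(64r)$. Now sum over $j<L$.

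3. A unit vector $f$ orthogonal to the constants has an entry $f(x)$ of absolute value at least $n^{-1/2}$, and an entry $f(z)$ of the opposite sign. Lemma \ref{le:energy} for the set $\{z\}$ gives $\cE(f)\ge1/(16rn^2)$. This bounds the spectral gap of $P$, so $|P^t(x,y)-\frac1n|\le e^{-t/(16rn^2)}\le n^{-4}$.
\end{proof}

\begin{theorem}\label{th:upper}
There is a deterministic algorithm that, given the port-numbered map as advice, explores every $n$-node graph from every starting node in time $O(n^{13/7}\log^{3/2}n)$.
\end{theorem}

\begin{proof}
For bounded $n$ use Proposition \ref{pr:tour}. For large $n$, form a random {\em round} as follows. Draw a random word $w$ of length $t$, and let $w'$ be a shortcut of $w$, or the empty word if there is none. Append to $w'$ an independent random word of length $L$. Then append the inverses of all these instructions in reverse order. A round has at most $4L$ instructions and restores the initial configuration. Put $\eta=\sqrt{L/r}/(32n)\le\frac18$, and run the round from a node $x$.

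Suppose that $U=\emptyset$. By Lemmas \ref{le:short} and \ref{le:walk}(3), the word $w'$ ends at any given node with probability at least $\frac1{4n}$. By Lemma \ref{le:walk}(2), the round visits any given node $v$ with probability at least $H_L/(4n)\ge\eta$.

Suppose that $U\neq\emptyset$. By Lemma \ref{le:walk}(1), the word $w$ visits $U$ with probability more than $\frac12$. Conditioned on this, the final value of $\lambda$ is uniform, because the bits $\alpha'$ do not affect the positions. So $w'$ ends with $\lambda=1$ with probability at least $\frac14-\frac1{4n}\ge\eta$. In that event $w'$ visits $U$, since $\lambda$ can change only there.

Concatenate $\lceil3\ln n/\eta\rceil$ independent rounds. There are at most $n^2$ requirements, and each fails with probability at most $n^{-3}$. Hence some word $W$ of length
\[
O\big(L\log n/\eta\big)=O\big(n\sqrt{rL}\,\log n\big)=O\big(r^{3/4}n^{7/4}\log^{3/2}n\big)=O\big(n^{13/7}\log^{3/2}n\big)
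\]
visits, from every $x$, all nodes if $U=\emptyset$, and some node of $U$ otherwise. The agent finds such a word from the map by exhaustive search. If $U=\emptyset$, it executes $W$ and halts.

If $U\ne\emptyset$, the agent selects, for each node $x$ of the map, a moment at which the run of $W$ from $x$ is in $U$, and the port of a rare arc leaving the node occupied at that moment. It executes $W$, and at each selected moment it tests the selected port, if that port exists. When the tested arc is common, it goes back and continues. The tests cost at most $2n$ moves. Some test crosses a rare arc, at the latest the test selected for the true starting node. The agent then abandons $W$. It is at the head of one of fewer than $n/r$ arcs of the observed type, so by Proposition \ref{pr:tour} it can finish in time $4n^2/r=O(n^{13/7})$.
\end{proof}

\subsection{Instance oracle}

Let $m\ge2$. Take $K_{m,m}$ with nodes $a_i,b_j$, $0\le i,j<m$, where the edge $a_ib_j$ has port $j$ at $a_i$ and port $i$ at $b_j$. For a permutation $\pi$ of $\{0,\dots,m-1\}$, obtain $G_\pi$ by subdividing each edge $a_ib_{\pi(i)}$ with a {\em hidden} node $c_i$. The old port numbers are kept, and port 0 at $c_i$ leads to $a_i$. The graph has $n=3m$ nodes, and the agent starts at $a_0$. These graphs replace the family used in \cite{GP}, where hidden leaves are attached and some ports are renumbered.

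\begin{theorem}\label{th:instance}
If an algorithm explores all graphs $G_\pi$ in time at most $T$, with advice of size at most $s$ from an instance oracle, then
\[
T\ \ge\ \frac{n^2}{100\cdot2^{3s/n}} .
\]
\end{theorem}

\begin{proof}
Let $S_\pi\subseteq\{1,\dots,T\}$ be the set of the $m$ moves at which the agent enters a hidden node of $G_\pi$ that it has not visited before. We claim that the advice and $S_\pi$ determine $\pi$.

Let $\pi\ne\pi'$ receive the same advice. The two executions agree until the agent first takes the port of an edge that is subdivided in exactly one of the two graphs. It must take such a port, since it visits all hidden nodes. That move reaches an unvisited hidden node in one graph and a node of $K_{m,m}$ in the other. Hence $S_\pi\ne S_{\pi'}$, as claimed.

It follows that $m!\le2^{s+1}\binom Tm\le2^{s+1}T^m/m!$. Since $m!\ge(m/e)^m$, we get $T\ge(m/e)^2\,2^{-(s+1)/m}$. Finally, $m=n/3$ and $9e^2\,2^{1/m}<100$.
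\end{proof}

Substituting for $s$ gives the bounds of \cite[Theorem 3.3, Corollaries 3.2 and 3.3]{GP}.

\begin{corollary}\label{co:instance}
Let $\phi:\mathbb N\to\mathbb N$ be any function. For all large $n$ divisible by 3, advice of size $o(n\phi(n))$ forces time $\Omega(n^2/2^{\phi(n)})$ on some $n$-node graph. Likewise, advice of size $O(n)$ forces time $\Omega(n^2)$, and advice of size $o(n\log n)$ forces time $n^{2-o(1)}$.
\end{corollary}

Together with Proposition \ref{pr:tour}, this shows that the least size of advice from an instance oracle that permits linear time is $\Theta(n\log n)$.

\section{Exploration of hamiltonian graphs}

In a hamiltonian graph, an instance oracle can achieve time $n-1$ by listing the ports along a hamiltonian path from the starting node. This takes $O(n\log n)$ bits. To see what happens with less advice, or with a map oracle, we need no new construction.

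\begin{lemma}\label{le:ham}
The graphs $F_k$ and $G_\pi$ are hamiltonian.
\end{lemma}

\begin{proof}
In the construction of $F_k$, the edges removed from a layer form a path of length one or two. Extend this path to a hamiltonian cycle of the layer. Now perform the replacements for $i=1,\dots,k-1$ in order. Each one deletes an edge from each of two disjoint cycles and joins the resulting paths into one cycle. The last cycle contains all nodes.

In $G_\pi$, take the cycle $a_0,c_0,b_{\pi(0)},a_1,c_1,b_{\pi(1)},\dots,a_{m-1},c_{m-1},b_{\pi(m-1)},a_0$.
\end{proof}

Theorem \ref{th:map} and Corollary \ref{co:instance} now give the following.

\begin{theorem}
For infinitely many $n$, exploration of $n$-node hamiltonian graphs takes time $\Omega(n^{3/2})$ with any advice from a map oracle. For infinitely many $n$, it takes time at least $n^{2-o(1)}$ with advice of size $o(n\log n)$ from an instance oracle.
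\end{theorem}

The first bound replaces \cite[Theorem 4.1]{GP}, which Theorem \ref{th:upper} refutes. The second improves the bound $n+n^\epsilon$, $\epsilon<1$, of \cite[Theorem 4.2]{GP}.

\section{Conclusion}

The thresholds $\log\log\log n-\Theta(1)$ for polynomial time and $\Theta(n\log n)$ for linear time both follow from short counting arguments. A third count separates the two oracles, but the separation is smaller than was claimed: with unlimited advice from a map oracle, the worst-case time lies between $\Omega(n^{3/2})$ and $O(n^{13/7}\log^{3/2}n)$. The question from \cite{GP} about the least advice permitting quadratic time with a map oracle remains open, and our results add another.

What is the optimal time of exploration for an agent that has the map but does not know its starting node?

\end{document}
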